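\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\usepackage{mathtools}

\title{The Minimax Regret of the Hidden Bandit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}

\begin{document}

\maketitle

\begin{abstract}
	The order of the minimax regret of the hidden bandit problem of Feige, Koren and Tennenholtz is determined. In this problem, a player competes with an arbitrary reference sequence of rewards, but is never told whether the rewards it receives come from that sequence or from an adaptive decoy. The minimax regret over $T$ rounds was known to lie between $T/\log^{3/2} T$ and, up to a doubly logarithmic factor, $T/\log^{1/4} T$. It is shown that neither bound is tight and that the correct order is $T/\log T$. The upper bound is based on a randomized stopping rule whose expected shortfall against a benchmark is bounded by a budget on every individual reward sequence. The benchmark is the player's own past read backwards, and its error is controlled by the maximal Hilbert transform. The lower bound is based on an adversary under which the distribution of the observed rewards does not depend on the player's actions, so that all policies have the same regret. As a consequence of the upper bound, the best known regret against a finite class of stateful policies under bandit feedback is reduced to $O(T/\log T)$.
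\end{abstract}

\section{Introduction}
\label{sec:introduction}

Online learning measures a decision maker by its regret, the amount by which its total reward over $T$ rounds falls short of that of the best policy in a given class. For a finite class and arbitrary bounded rewards, a regret of order $\sqrt{T}$ is attainable if the rewards of all actions are revealed after every round \cite{CesaBianchi2006}. The same is true if only the reward of the chosen action is revealed, provided that the recommendations of the policies are known \cite{Auer2002}. Neither result applies under bandit feedback when the policies have internal states that are driven by the rewards they collect. A player who departs from such a policy for a single round misses one of its inputs, and from then on does not know what the policy would do.

Feige, Koren and Tennenholtz \cite{Feige2017} isolated this difficulty in a game that they called the \emph{hidden bandit problem}. There is a reference arm, whose rewards are arbitrary but fixed in advance, and a decoy arm, whose rewards are chosen adaptively by an adversary. The player sees its reward, but not its arm. After each round it can stay or switch. A switch away from the reference arm always succeeds, whereas a switch away from the decoy succeeds with probability $p$. The regret is measured against the reference arm.

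It is not obvious that the regret can be made sublinear. In \cite{Feige2017}, a regret of $O(T \log\log T/\log^{1/4} T)$ is achieved for fixed $p$ by means of a local repetition lemma, which says that every bounded sequence has nearly constant block averages at most locations and scales. Related facts underlie selective prediction \cite{Drucker2013, Qiao2019}. In the other direction, a lower bound of $\Omega(T/\log^{3/2} T)$ is proven in \cite{Feige2017} for $p = 1/2$, using a variant of the multi-scale random walk of Dekel, Ding, Koren and Peres \cite{Dekel2014}. Both bounds carry over to learning with stateful policies. We are not aware of a later improvement of either of them.

In this paper, we close the gap for the hidden bandit problem by improving both bounds. For every fixed $p \in (0,1)$, the minimax regret is shown to be
\begin{equation*}
	\Theta\biggl( \frac{T}{\log T} \biggr).
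\end{equation*}
The upper bound also holds for stateful policies. The lower bound needs the adaptivity of the decoy, so that for stateful policies with rewards fixed entirely in advance a gap of order $\sqrt{\log T}$ remains.

Our starting point is the solution of the nonparametric Kiefer--Weiss problem by Fauss, Poor and Zoubir \cite{Fauss2026}. They replace a worst case over all distributions of the data by a constraint on every individual sequence, in which the only remaining expectation is over the coins of the stopping rule. They then meet this constraint with a randomized rule that carries a budget as part of its state. The decision to leave an arm is a stopping problem of the same kind, since a decoy can produce any sequence. We use this design principle with a budget for lost reward in place of a budget for samples. No theorem of \cite{Fauss2026} is needed.

Notation is fixed in Section~\ref{sec:notation}, and the game is defined in Section~\ref{sec:problem}. The upper bound is derived in Section~\ref{sec:policy} and the lower bound in Section~\ref{sec:adversary}. Section~\ref{sec:discussion} comments on both constructions, Section~\ref{sec:stateful} treats stateful policies, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are collected in the appendices.

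\section{Notation and Assumptions}
\label{sec:notation}

Logarithms are natural unless a base is given, and $h_k \coloneqq \sum_{j=1}^k 1/j$ is the $k$th harmonic number. Empty sums are zero and empty products are one. Vectors are set in boldface. All rewards lie in $[0,1]$, and the horizon $T \geq 2$ and the parameter $p \in (0,1)$ are known to the player.

Apart from textbook facts on martingales and Gaussian vectors, we rely on one result from the literature, the maximal inequality for the discrete Hilbert transform. For a real sequence $(y_i)_{i \in \Zbb}$, let
\begin{equation*}
	y_i^* \coloneqq \sup_{a \geq 1} \, \biggl\lvert \sum_{k=1}^a \frac{y_{i+k} - y_{i-k}}{k} \biggr\rvert .
\end{equation*}

\begin{theorem}[Cotlar \cite{Cotlar1955}; Hunt, Muckenhoupt and Wheeden \cite{Hunt1973}]
	\label{th:hilbert}
	There is an absolute constant $C_H$ such that $\sum_i (y_i^*)^2 \leq C_H^2 \sum_i y_i^2$ for every square-summable sequence.
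\end{theorem}

The theorem is often stated for the tail sums over $k \geq a$. The form above follows because each partial sum is a difference of two tail sums. Throughout, we set $K \coloneqq 3 C_H + 6$.

\section{The Hidden Bandit Problem}
\label{sec:problem}

Before the game starts, the adversary fixes the reference rewards $\bm{r} = (r_1, \ldots, r_T) \in [0,1]^T$. The player starts on the reference arm with probability $p/(1+p)$ and on the decoy arm otherwise. In round $t$, it receives a reward $X_t$. On the reference arm, $X_t = r_t$. On the decoy arm, $X_t$ is chosen by the adversary, possibly at random, as a function of $\bm{r}$ and of the history of the game.

After round $t < T$, the player chooses an action $A_t \in \{\text{stay}, \text{switch}\}$. If it stays, the arm does not change. A switch on the reference arm leads to the decoy arm. A switch on the decoy arm leads to the reference arm with probability $p$, independently of the past, and has no effect otherwise. A \emph{policy} specifies the conditional distribution of $A_t$ given $X_1, \ldots, X_t$ and $A_1, \ldots, A_{t-1}$. The minimax regret is
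\begin{equation*}
	V_p(T) \coloneqq \inf_{\text{policy}} \; \sup_{\text{adversary}} \; \Ebb\Biggl[ \sum_{t=1}^T (r_t - X_t) \Biggr].
\end{equation*}

For the upper bound, it is convenient to keep only two features of this game. A \emph{reset environment} with parameter $q \in (0,1]$ consists of a fixed reference sequence $\bm{r}$ and a random mechanism that produces an internal state and a reward in every round. The mechanism may use all earlier internal states, rewards and actions, but it has no other access to the player's coins. The actions are \emph{stay} and \emph{reset}. In each round, the internal state is either on or off the reference, and the initial state is arbitrary. The only requirements are the following:
\begin{enumerate}
	\item If the state is on the reference in round $t$, then $X_t = r_t$, and staying keeps it on the reference in round $t+1$.
	\item After a reset, the next state is on the reference with conditional probability at least $q$, given the entire past.
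\end{enumerate}
Conditioned on its history up to any given round, the remainder of a reset environment is again a reset environment with parameter $q$.

\begin{lemma}
	\label{lm:reset}
	Against any adversary, the player can turn the hidden bandit game into a reset environment with parameter $q = p/(1+p)$.
\end{lemma}

\begin{proof}
	Implement a reset by switching with probability $1/(1+p)$ and staying otherwise. From either arm, the next arm is then the reference arm with probability $p/(1+p)$.
\end{proof}

\section{An Order-Optimal Policy}
\label{sec:policy}

Fix $q$. We call a policy for $m$ rounds an \emph{$(m, \Delta)$-policy} if its expected regret is at most $\Delta m$ in every reset environment with parameter $q$. The aim of this section is to turn an $(m, \Delta)$-policy into a policy with a longer horizon and a smaller value of $\Delta$. We first describe the stopping rule that is used for this purpose, then carry out one improvement step, and finally iterate it.

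\subsection{The Stopping Rule}

Let $\alpha \in (0,1)$ and define, for $k \geq 0$,
\begin{equation*}
	g_k \coloneqq \prod_{j=1}^k \frac{j - 1 + \alpha}{j}, \qquad
	u_k \coloneqq \prod_{j=1}^k \Bigl( 1 - \frac{\alpha}{j} \Bigr), \qquad
	w_k \coloneqq \frac{g_k}{u_k}.
\end{equation*}
Let $L$ be a non-negative integer-valued random variable with $\Pbb[L \geq k] = g_k$. It can be generated step by step: having reached $k-1$, it reaches $k$ with probability $(k-1+\alpha)/k$. The distribution of $L+1$ is due to Sibuya \cite{Sibuya1979}.

Consider observations $\bm{o} \in [0,1]^n$, a benchmark $\bm{\beta} \in [0,4]^n$, and an initial budget $c > 0$. The budget is updated according to
\begin{equation}
	c_0 = c, \qquad c_k = c_{k-1} + g_k (o_k - \beta_k).
	\label{eq:budget}
\end{equation}
Let $\nu$ be the first $k$ with $c_k < 0$, and let $\nu = n$ if there is none. The rule stops after
\begin{equation*}
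	\tau \coloneqq \min\{ L, \nu \}
\end{equation*}
observations. In words, it continues at random as long as the budget is non-negative.

\begin{lemma}
	\label{lm:budget}
	For every fixed sequence $\bm{o}$ and all real numbers $a_1, \ldots, a_n$, it holds that
	\begin{equation}
		\Ebb\Biggl[ \sum_{k=1}^{\tau} a_k \Biggr] = \sum_{k=1}^{\nu} g_k a_k .
		\label{eq:weights}
	\end{equation}
	In particular, the expected shortfall against the benchmark satisfies
	\begin{equation}
		\Ebb\Biggl[ \sum_{k=1}^{\tau} (\beta_k - o_k) \Biggr] \leq c + 4\alpha \qquad \text{for all } \bm{o} \in [0,1]^n .
		\label{eq:pointwise}
	\end{equation}
\end{lemma}

\begin{proof}
	For fixed $\bm{o}$, the index $\nu$ is deterministic, and $\Pbb[\tau \geq k] = g_k$ for $k \leq \nu$. This gives \eqref{eq:weights}. Hence the left-hand side of \eqref{eq:pointwise} equals $c - c_\nu$. The budget is non-negative before step $\nu$, and a single step lowers it by at most $4 g_k \leq 4 g_1 = 4\alpha$.
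\end{proof}

Since \eqref{eq:pointwise} holds for each sequence, it holds under every distribution of the observations, in the same way as the sample size constraint in \cite{Fauss2026}. What is still missing is a benchmark that is close to the unobserved reference rewards. By \eqref{eq:weights}, it only has to be close in sums with the weights $g_k$, which are roughly $\alpha/k$ in the range of interest.

\subsection{One Improvement Step}

Let $\Bcal$ be an $(m, \Delta)$-policy with $0 < \Delta \leq 1$. Set $\alpha \coloneqq 2^{-16} q \Delta / K$, let $M$ be the smallest integer with $\alpha h_M \geq 1/64$, and define
\begin{equation}
	\theta \coloneqq \alpha h_M, \qquad N \coloneqq 2M, \qquad c \coloneqq 2 q \theta^2 \Delta .
	\label{eq:parameters}
\end{equation}
Since $\alpha \leq 1/64$ and $h_{2M} \leq h_M + 1$, these parameters satisfy
\begin{equation}
	\frac{1}{64} \leq \theta \leq \frac{1}{32} \qquad \text{and} \qquad \alpha h_N \leq \frac{1}{4}.
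	\label{eq:parameter_bounds}
\end{equation}

The new policy runs for $N$ blocks of $m$ rounds. Let $R_i$ be the average reference reward in block $i$, and let $O_i$ be the average reward that the player receives in this block. Some blocks are designated as \emph{probe blocks}, independently of all rewards. Block $1$ is a probe block. If block $i$ is a probe block, the next one is block $i + L_i + 1$, where $L_i$ is a fresh copy of $L$. Let $F_i$ be the indicator that block $i$ is a probe block. All quantities indexed by blocks are set to zero outside $\{1, \ldots, N\}$.

The policy acts as follows:
\begin{enumerate}
	\item In every probe block, it runs $\Bcal$.
	\item After a probe block $i < N$, it starts a \emph{trial}. If $L_i \geq 1$, it resets before block $i+1$ and then stays. The number of blocks in the trial is given by the stopping rule above, with $n = N - i$, $L = L_i$, budget $c$, observations $o_k = O_{i+k}$, and benchmark
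	\begin{equation}
		\beta_{i,k} \coloneqq \frac{F_{i-k} \, (O_{i-k} + \Delta)}{u_k}.
		\label{eq:benchmark}
	\end{equation}
	\item In every block between the end of the trial and the next probe block, it runs $\Bcal$.
\end{enumerate}
Each run of $\Bcal$ uses fresh coins, and the player stays at all block boundaries at which no reset is prescribed. Thus, the $k$th block after $i$ is compared with the $k$th block before $i$. The term $\Delta$ in \eqref{eq:benchmark} compensates for the regret of $\Bcal$, and the factor $1/u_k$ for the blocks that are not probe blocks.

Let $\Gcal_i$ be the $\sigma$-algebra generated by $F_1, \ldots, F_i$ and by all internal states, rewards and actions up to the last reward of block $i$. The play up to this point depends on the schedule only through $F_1, \ldots, F_i$. Therefore, given $\Gcal_i$ and $F_i = 1$, the schedule starts afresh.

\begin{lemma}
	\label{lm:schedule}
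	On the event $\{F_i = 1\}$, it holds that $\Ebb[F_{i+k} \mid \Gcal_i] = u_k$ for $0 \leq k \leq N-i$. Moreover, for $1 \leq k \leq N$,
	\begin{equation*}
		u_k \geq \frac{3}{4}, \qquad g_k \geq \frac{\alpha}{k}, \qquad w_k = \frac{\alpha b_k}{k},
	\end{equation*}
	where $1 \leq b_1 \leq \dots \leq b_N \leq 2$.
\end{lemma}

The proof is given in Appendix~\ref{apx:schedule}. In particular, the benchmark takes values in $[0,4]$, as required.

We next decompose the error of the benchmark. Define
\begin{align*}
	s_i &\coloneqq F_i \, \bigl( \Ebb[O_i \mid \Gcal_{i-1}, F_i] + \Delta - R_i \bigr), \\
	e_i &\coloneqq F_i \, \bigl( O_i - \Ebb[O_i \mid \Gcal_{i-1}, F_i] \bigr).
\end{align*}
The \emph{slack} $s_i$ is the amount by which $\Bcal$ beats its guarantee in a probe block, so that $s_i \geq 0$. The $e_i$ are martingale differences with respect to $(\Gcal_i)$. Since $F_i (O_i + \Delta) = F_i R_i + s_i + e_i$, it follows that
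\begin{equation}
	\sum_{k=1}^a g_k (R_{i+k} - \beta_{i,k}) = \xi_{i,a} - \sum_{k=1}^a w_k s_{i-k}
	\label{eq:decomposition}
\end{equation}
for $0 \leq a \leq N - i$, where
\begin{equation*}
	\xi_{i,a} \coloneqq \sum_{k=1}^a \bigl( g_k R_{i+k} - w_k F_{i-k} R_{i-k} \bigr) - \sum_{k=1}^a w_k e_{i-k}.
\end{equation*}
The decoy can influence when a trial ends. We therefore need to control the maximal error
\begin{equation*}
	\Xi_i \coloneqq \max_{0 \leq a \leq N-i} \lvert \xi_{i,a} \rvert ,
\end{equation*}
which is $\Gcal_i$-measurable. The triangle inequality only bounds $\Xi_i$ by a multiple of $\alpha h_N$. The next lemma removes the factor $h_N$ on average.

\begin{lemma}
	\label{lm:benchmark}
	In every reset environment, $\sum_{i=1}^N \Ebb[F_i \, \Xi_i] \leq K \alpha N$.
\end{lemma}

The proof, given in Appendix~\ref{apx:benchmark}, is the only place where Theorem~\ref{th:hilbert} is used. Together, Lemmas~\ref{lm:budget} and \ref{lm:benchmark} show that trials are cheap, whatever the decoy does. A trial that lands on the reference saves $\Delta$ per block compared with the guarantee of $\Bcal$. The adversary can cut most such trials short only by raising the benchmark, and to do so it has to concede slack. This leads to the following result.

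\begin{theorem}
	\label{th:improvement}
	The policy defined above is an $\bigl(mN, (1 - q/512)\Delta\bigr)$-policy, and $\log N \leq 2^{14} K / (q \Delta)$.
\end{theorem}

The proof is given in Appendix~\ref{apx:improvement}.

\subsection{Repeated Improvement}

A single step gains only a constant factor, but the logarithm of its length is proportional to $1/\Delta$. The lengths of repeated steps therefore form a geometric series on the logarithmic scale.

\begin{theorem}
	\label{th:upper}
	For every $q \in (0,1]$ and $T \geq 2$, there is a policy whose expected regret in every reset environment with parameter $q$ is at most
	\begin{equation*}
		\frac{2^{26} K}{q^2} \, \frac{T}{\log T}.
	\end{equation*}
\end{theorem}

\begin{proof}
	The trivial policy for one round is a $(1,1)$-policy. Repeated use of Theorem~\ref{th:improvement} gives $(m_j, \Delta_j)$-policies with $1 = m_0 < m_1 < \cdots$, $\Delta_j = (1 - q/512)^j$, and
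	\begin{equation*}
		\log m_j \leq \sum_{l=0}^{j-1} \frac{2^{14} K}{q \Delta_l} \leq \frac{2^{23} K}{q^2 \Delta_j}.
	\end{equation*}
	Let $j$ be the largest index with $m_j \leq \sqrt{T}$. Then $\log m_{j+1} > \frac{1}{2} \log T$, so that
	\begin{equation*}
		\Delta_j \leq 2 \Delta_{j+1} \leq \frac{2^{25} K}{q^2 \log T}.
	\end{equation*}
	Run the $(m_j, \Delta_j)$-policy $\lfloor T/m_j \rfloor$ times and stay in the remaining rounds. The expected regret is at most $\Delta_j T + \sqrt{T}$, and $\sqrt{T} \leq T/\log T$.
\end{proof}

\section{An Equalizing Adversary}
\label{sec:adversary}

We now construct an adversary against which the player's actions have no effect on the distribution of its rewards. All rewards in this section are binary, and the reference sequence is drawn at random before the game. For $1 \leq t \leq T+1$, consider the hybrid vector
\begin{equation*}
	\bm{Y}_t \coloneqq (X_1, \ldots, X_{t-1}, r_t, \ldots, r_T),
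\end{equation*}
which joins the observed past to the future of the reference arm. Thus, $\bm{Y}_1$ is the reference sequence and $\bm{Y}_{T+1}$ is the observed sequence. The first lemma gives conditions under which the adversary can prescribe the distributions of all these vectors.

\begin{lemma}
	\label{lm:hybrid}
	Let $\mu_1, \ldots, \mu_{T+1}$ be probability mass functions on $\{0,1\}^T$ such that
	\begin{enumerate}
		\item[(a)] for every $t \leq T$, the marginals of $\mu_t$ and $\mu_{t+1}$ on the coordinates other than $t$ agree; and
		\item[(b)] $p \, \mu_s(\bm{x}) \leq \mu_t(\bm{x})$ for all $s$, $t$ and $\bm{x}$.
	\end{enumerate}
	Then there is an adversary such that, under every policy, $\bm{Y}_t$ has distribution $\mu_t$ for all $t$.
\end{lemma}

The proof is given in Appendix~\ref{apx:hybrid}. Coordinate $t$ of $\bm{Y}_t$ is $r_t$, and coordinate $t$ of $\bm{Y}_{t+1}$ is $X_t$. The expected regret in round $t$ is therefore
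\begin{equation*}
	\varepsilon_t \coloneqq \sum_{\bm{x}} x_t \bigl( \mu_t(\bm{x}) - \mu_{t+1}(\bm{x}) \bigr).
\end{equation*}
The player no longer appears in the problem. It remains to lower the means of the coordinates one at a time while keeping all $T+1$ distributions within a constant factor of each other.

\begin{lemma}
	\label{lm:field}
	Let $d \coloneqq \lceil \log_2 T \rceil + 1$. There are $\mu_1, \ldots, \mu_{T+1}$ that satisfy (a) and (b) and for which
	\begin{equation*}
		\varepsilon_t \geq \frac{1-p}{1+p} \, \frac{1}{2 e d} \qquad \text{for all } t \leq T.
	\end{equation*}
\end{lemma}

The proof is given in Appendix~\ref{apx:field}. We can now combine the two bounds into the main result.

\begin{theorem}
	\label{th:main}
	For every $p \in (0,1)$ and $T \geq 2$, it holds that
	\begin{equation*}
		\frac{1-p}{2e(1+p)} \, \frac{T}{\lceil \log_2 T \rceil + 1} \;\leq\; V_p(T) \;\leq\; \frac{2^{28} K}{p^2} \, \frac{T}{\log T}.
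	\end{equation*}
	In particular, $V_p(T) = \Theta(T/\log T)$ for every fixed $p$.
\end{theorem}

\begin{proof}
	The upper bound follows from Lemma~\ref{lm:reset} and Theorem~\ref{th:upper}, since $p/(1+p) \geq p/2$. By Lemmas~\ref{lm:hybrid} and \ref{lm:field}, every policy has expected regret $\sum_t \varepsilon_t$ against an adversary that draws $\bm{r}$ from $\mu_1$. For each policy, the conditional expected regret is at least this large for some realization of $\bm{r}$. This gives the lower bound.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The following informal account may help to explain the rate. A bounded sequence has about $\log T$ scales and a total variance of order one. Its averages over two adjacent windows can therefore differ by $1/\sqrt{\log T}$ at every scale, which limits the accuracy of a comparison at any one scale. The randomization in Section~\ref{sec:policy} makes a trial spend about the same expected time at each of its scales. The budget then adds up the comparisons across scales, and their errors partly cancel. Theorem~\ref{th:hilbert} guarantees this cancellation, on average over the starting time, for every reference sequence.

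We add some remarks on the constructions and their origins.

\begin{itemize}
	\item In the test of \cite{Fauss2026}, the budget counts expected samples and determines the probability of continuing. Here, the probabilities are fixed in advance, and the budget counts the expected shortfall. In both cases, rare runs may be very long and costly, because the guarantee concerns the expectation over the coins on each sequence. Giving equal time to all scales is also the principle of the universal restart strategy of Luby, Sinclair and Zuckerman \cite{Luby1993}. Leaving an arm when it falls below a level learned from earlier rewards is already part of the algorithm in \cite{Feige2017}.

	\item The distributions in Lemma~\ref{lm:field} are obtained by tilting a multi-scale Gaussian vector by a bounded function of a linear statistic. The use of a multi-scale process follows \cite{Dekel2014, Feige2017}. Bounded tilts of this kind are familiar from local differential privacy \cite{Duchi2018, Edmonds2020}. The additional ingredient is a reflection symmetry that makes condition (a) hold exactly. The linear statistic is a dyadic version of the Hilbert transform, so that the same quantity drives both bounds.

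	\item The horizon need not be known. The policy in Theorem~\ref{th:upper} consists of runs of length at most $\sqrt{T}$, so that its bound also holds at all earlier times. Using it for the horizons $2, 4, 8, \ldots$ in succession gives an expected regret of $O(t/(q^2 \log t))$ at every time $t \geq 2$.

	\item The factor $1-p$ in the lower bound reflects a real change at $p = 1$. In that case, every switch exchanges the arms, so that the player can keep track of them up to a global relabeling and faces an ordinary two-armed bandit.

	\item No attempt has been made to optimize the constant in the upper bound, and the policy is not intended for practical horizons.
\end{itemize}

\section{Application to Stateful Policies}
\label{sec:stateful}

We return to the learning problem of \cite{Feige2017}. An adversary fixes a reward in $[0,1]$ for every round and every action before the game. In each round, the player chooses an action and observes only its reward. A \emph{stateful policy} consists of a finite set of states, an initial state, a map from states to actions, and a transition map that determines the next state from the current state and the reward received. The player is given a finite class of stateful policies. Its regret is measured against the policy in the class that collects the largest total reward when followed from the first round.

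\begin{corollary}
	\label{cor:stateful}
	If the policies in the class have $n$ states in total, then the player can guarantee an expected regret of at most $2^{26} K n^2 \, T/\log T$.
\end{corollary}

\begin{proof}
	We use the reduction from \cite{Feige2017}. The player keeps a pair consisting of a policy and one of its states, and plays the action that this pair prescribes. To stay, it updates the state with the observed reward. To reset, it draws a new pair uniformly from all $n$ pairs.

	Since the rewards are fixed in advance, the best policy, its state in each round, and its reward sequence $\bm{r}$ are fixed as well. Say that the player is on the reference if its pair consists of the best policy and that policy's current state. In this case, it receives $r_t$, and staying preserves the property. A reset establishes it with probability $1/n$. This is a reset environment with $q = 1/n$, and Theorem~\ref{th:upper} applies.
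\end{proof}

For a fixed class, this improves the bound $O(T \log\log T/\log^{1/4} T)$ of \cite{Feige2017}. We do not know whether it is tight. The decoy in Lemma~\ref{lm:hybrid} depends on the player's whole history, and we have not been able to replace it by a bounded number of trajectories that are fixed in advance. The best lower bound known to us in this setting is still the bound $\Omega(T/\log^{3/2} T)$ of \cite{Feige2017}.

\section{Conclusion and Outlook}
\label{sec:conclusion}

The minimax regret of the hidden bandit problem has been shown to be of order $T/\log T$. It is attained by a policy that repeatedly tests fresh arms against its own mirrored past, using a randomized stopping rule with a budget that is respected on every sequence. It is forced by an adversary that renders all actions of the player irrelevant.

The following questions remain open:
\begin{itemize}
	\item What is the minimax regret against a fixed class of stateful policies when all rewards are chosen in advance? In the worst case, it is now known to lie between $T/\log^{3/2} T$ and $T/\log T$.
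	\item Can the factor $p^{-2}$ in Theorem~\ref{th:main} be replaced by a power of $\log(1/p)$?
	\item Does $V_p(T) \log T / T$ converge, and if so, to what limit?
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lm:schedule}}
\label{apx:schedule}

Given $\Gcal_i$ and $F_i = 1$, the probe blocks from $i$ onward form a renewal process whose gaps are distributed as $L+1$. Let $v_k$ be the probability of a renewal $k$ steps after $i$. Conditioning on the last renewal at or before step $k$ gives
\begin{equation*}
	\sum_{j=0}^k v_j \, g_{k-j} = 1 \qquad \text{for all } k \geq 0.
\end{equation*}
By the binomial series, $\sum_k g_k z^k = (1-z)^{-\alpha}$. Hence $\sum_k v_k z^k = (1-z)^{\alpha - 1}$, and the coefficients of this series are the $u_k$.

For $k \leq N$, \eqref{eq:parameter_bounds} gives $u_k \geq 1 - \alpha h_k \geq 3/4$. Furthermore,
\begin{equation*}
	g_k = \frac{\alpha}{k} \prod_{j=1}^{k-1} \Bigl( 1 + \frac{\alpha}{j} \Bigr) \geq \frac{\alpha}{k},
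	\qquad \text{so that} \qquad
	b_k = \frac{1}{u_k} \prod_{j=1}^{k-1} \Bigl( 1 + \frac{\alpha}{j} \Bigr).
\end{equation*}
This expression is increasing in $k$ and lies between $1$ and $\frac{4}{3} e^{1/4} < 2$. \qed

\section{Proof of Lemma~\ref{lm:benchmark}}
\label{apx:benchmark}

We bound the two sums in the definition of $\xi_{i,a}$ separately.

For the first sum, let $y_j \coloneqq F_j R_j$. This is a random sequence with values in $[0,1]$ that vanishes outside $\{1, \ldots, N\}$. The $R_j$ are deterministic. On $\{F_i = 1\}$, Lemma~\ref{lm:schedule} therefore gives $g_k R_{i+k} = w_k \, \Ebb[y_{i+k} \mid \Gcal_i]$, while $y_{i-k}$ is $\Gcal_i$-measurable. Hence
\begin{equation*}
	\sum_{k=1}^a \bigl( g_k R_{i+k} - w_k F_{i-k} R_{i-k} \bigr)
	= \alpha \, \Ebb\Biggl[ \sum_{k=1}^a b_k \, \frac{y_{i+k} - y_{i-k}}{k} \,\Bigg|\, \Gcal_i \Biggr].
\end{equation*}
Summation by parts bounds the absolute value of the inner sum by $(b_a + b_a - b_1) \, y_i^* \leq 3 y_i^*$. Thus, the first sum is at most $3 \alpha \, \Ebb[y_i^* \mid \Gcal_i]$ in absolute value, simultaneously for all $a$. By the Cauchy--Schwarz inequality and Theorem~\ref{th:hilbert}, every realization of $(y_j)$ satisfies
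\begin{equation*}
	\sum_{i=1}^N y_i^* \leq \sqrt{N} \, C_H \Bigl( \sum_j y_j^2 \Bigr)^{1/2} \leq C_H N.
\end{equation*}
The first sum therefore contributes at most $3 C_H \alpha N$.

For the second sum, fix $i$ and let $D_j \coloneqq \sum_{l=1}^j w_{i-l} \, e_l$ for $0 \leq j \leq i-1$. This is a martingale. Since $\Ebb[e_l^2] \leq 1/4$ and $w_k \leq 2\alpha/k$, it holds that $\Ebb[D_{i-1}^2] \leq \alpha^2 \pi^2/6$. Moreover,
\begin{equation*}
	\sum_{k=1}^a w_k e_{i-k} = D_{i-1} - D_{\max\{0,\, i-1-a\}} .
\end{equation*}
Doob's $L^2$ inequality now gives
\begin{equation*}
	\Ebb\Biggl[ \max_a \, \biggl\lvert \sum_{k=1}^a w_k e_{i-k} \biggr\rvert \Biggr] \leq 2 \, \Ebb\Bigl[ \max_j \, \lvert D_j \rvert \Bigr] \leq \frac{4 \pi \alpha}{\sqrt{6}} \leq 6 \alpha .
\end{equation*}
Summing over $i$ and adding both contributions yields $(3 C_H + 6) \alpha N = K \alpha N$. \qed

\section{Proof of Theorem~\ref{th:improvement}}
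\label{apx:improvement}

The bound on $N$ follows from $\log N \leq h_N \leq 1/(4\alpha)$. For the regret bound, fix a reset environment. Let $S \coloneqq \sum_i \Ebb[s_i]$ be the expected total slack, and let $W$ be the expected number of blocks that belong to a trial. We measure regret in units of $m$, so that block $i$ contributes $R_i - O_i$.

Whether $\Bcal$ is run in block $i$ is determined by $\Gcal_{i-1}$ and $F_i$. If it is run, the conditional expected regret of the block is at most $\Delta$. In a probe block, it is exactly $\Delta - s_i$. The blocks outside of trials therefore contribute at most
\begin{equation}
	\Delta (N - W) - S .
	\label{eq:outside}
\end{equation}

To analyze the trial after block $i$, condition on $\Gcal_i$ and $F_i = 1$. This fixes the benchmark. Let $\bm{o} = (o_1, \ldots, o_{N-i})$ be the block averages that the environment delivers to a player who resets once and then stays until the end. The environment can learn about $L_i$ only through the player's actions. We can therefore generate $\bm{o}$ first, together with its internal states and independently of $L_i$, and let the actual trial follow it for as long as the trial lasts. Lemma~\ref{lm:budget} then applies conditionally on $\bm{o}$.

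We first bound the regret of the trial. By \eqref{eq:weights}, its conditional expectation is
\begin{equation*}
	\sum_{k=1}^{\nu} g_k (R_{i+k} - o_k)
	= \sum_{k=1}^{\nu} g_k (R_{i+k} - \beta_{i,k}) + \sum_{k=1}^{\nu} g_k (\beta_{i,k} - o_k)
	\leq \Xi_i + c + 4\alpha .
\end{equation*}
Here, the first sum is bounded using \eqref{eq:decomposition} and $s_j \geq 0$, and the second using \eqref{eq:pointwise}. By Lemma~\ref{lm:benchmark}, all trials together contribute at most
\begin{equation}
	\bigl( c + (K + 4) \alpha \bigr) N .
	\label{eq:inside}
\end{equation}

Next, we bound the length of the trial from below. Let $i \leq M$, so that $N - i \geq M$, and define the $\Gcal_i$-measurable quantity
\begin{equation*}
	\sigma_i \coloneqq \sum_{k=1}^M w_k s_{i-k} .
\end{equation*}
With conditional probability at least $q$, the reset lands on the reference. In that case, $o_k = R_{i+k}$ for all $k$, and \eqref{eq:budget} and \eqref{eq:decomposition} give
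\begin{equation*}
	c_a \geq c - \Xi_i - \sigma_i \qquad \text{for all } a \leq M.
\end{equation*}
If, in addition, $\Xi_i + \sigma_i \leq c$, then $\nu \geq M$. By \eqref{eq:weights}, the expected length of the trial is then at least $\sum_{k=1}^M g_k \geq \alpha h_M = \theta$. The indicator of $\{\Xi_i + \sigma_i \leq c\}$ is at least $1 - (\Xi_i + \sigma_i)/c$. Consequently,
\begin{equation*}
	W \geq q \theta \sum_{i=1}^M \Ebb\Bigl[ F_i \Bigl( 1 - \frac{\Xi_i + \sigma_i}{c} \Bigr) \Bigr].
\end{equation*}
By Lemma~\ref{lm:schedule}, we have
\begin{equation*}
	\sum_{i=1}^M \Ebb[F_i] = \sum_{i=1}^M u_{i-1} \geq \frac{N}{4}
	\qquad \text{and} \qquad
	\sum_{i=1}^M \Ebb[\sigma_i] \leq S \sum_{k=1}^M w_k \leq 2 \theta S .
\end{equation*}
Together with Lemma~\ref{lm:benchmark} and $c = 2 q \theta^2 \Delta$, this yields
\begin{equation}
	\Delta W \geq \frac{q \theta \Delta N}{4} - \frac{K \alpha N}{2 \theta} - S .
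	\label{eq:length}
\end{equation}

When \eqref{eq:outside} and \eqref{eq:inside} are added and \eqref{eq:length} is inserted, the slack cancels:
\begin{equation*}
	\frac{1}{N} \sum_{i=1}^N \Ebb[R_i - O_i] \leq \Delta - \frac{q \theta \Delta}{4} + 2 q \theta^2 \Delta + \frac{K \alpha}{2 \theta} + (K + 4) \alpha .
\end{equation*}
By \eqref{eq:parameter_bounds}, the second and third terms add up to at most $-3 q \theta \Delta/16 \leq -3 q \Delta/1024$. The last two terms add up to at most $34 K \alpha \leq q \Delta/1024$. Hence the right-hand side is at most $(1 - q/512) \Delta$. \qed

\section{Proof of Lemma~\ref{lm:hybrid}}
\label{apx:hybrid}

For a sequence of actions $a_1, a_2, \ldots$, define functions $\lambda_t$ on $\{0,1\}^T$ by
\begin{equation*}
	\lambda_1 \coloneqq \frac{p}{1+p} \, \mu_1, \qquad
	\lambda_{t+1} \coloneqq \begin{cases}
		\lambda_t, & a_t = \text{stay}, \\
		p \, (\mu_{t+1} - \lambda_t), & a_t = \text{switch}.
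	\end{cases}
\end{equation*}
The function $\lambda_t$ depends only on $a_1, \ldots, a_{t-1}$. By induction and (b), it holds that $0 \leq \lambda_t \leq \min_s \mu_s$ pointwise. In particular, $\mu_t - \lambda_t$ and $\mu_{t+1} - \lambda_t$ are non-negative.

The adversary draws $\bm{r}$ from $\mu_1$. In round $t$, it computes $\lambda_t$ from the actions taken so far. It then draws the decoy reward from the conditional distribution of coordinate $t$ under the measure $\mu_{t+1} - \lambda_t$, given that the other coordinates equal those of $\bm{Y}_t$. If this condition has measure zero, it chooses the reward $0$. The rule uses only $\bm{r}$ and the history, and it does not depend on the policy.

Fix a policy, and let
\begin{equation*}
	\pi_t(\bm{a} \mid \bm{x}) \coloneqq \prod_{s=1}^{t-1} \Pbb\bigl[ A_s = a_s \,\big|\, X_1 = x_1, \ldots, X_s = x_s, \, A_1 = a_1, \ldots, A_{s-1} = a_{s-1} \bigr],
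\end{equation*}
where the factors are those specified by the policy and $\bm{a} = (a_1, \ldots, a_{t-1})$. Note that $\pi_t$ depends on $\bm{x}$ only through $x_1, \ldots, x_{t-1}$. We claim that, for $t \leq T$,
\begin{align}
	\Pbb\bigl[ \bm{Y}_t = \bm{x}, \text{ actions } \bm{a}, \text{ reference arm in round } t \bigr] &= \pi_t(\bm{a} \mid \bm{x}) \, \lambda_t(\bm{x}), \label{eq:claim_ref} \\
	\Pbb\bigl[ \bm{Y}_t = \bm{x}, \text{ actions } \bm{a}, \text{ decoy arm in round } t \bigr] &= \pi_t(\bm{a} \mid \bm{x}) \, (\mu_t - \lambda_t)(\bm{x}). \label{eq:claim_decoy}
\end{align}
For $t = 1$, this follows from the distribution of the initial arm. Assume that the claim holds for $t$.

On the reference arm, $\bm{Y}_{t+1} = \bm{Y}_t$, so that \eqref{eq:claim_ref} remains true with $\bm{Y}_{t+1}$ in place of $\bm{Y}_t$. On the decoy arm, coordinate $t$ is redrawn. By (a), the measures $\mu_t - \lambda_t$ and $\mu_{t+1} - \lambda_t$ have the same marginal on the other coordinates, and $\pi_t$ does not depend on $x_t$. Therefore,
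\begin{equation}
	\Pbb\bigl[ \bm{Y}_{t+1} = \bm{x}, \text{ actions } \bm{a}, \text{ decoy arm in round } t \bigr] = \pi_t(\bm{a} \mid \bm{x}) \, (\mu_{t+1} - \lambda_t)(\bm{x}).
	\label{eq:after_reward}
\end{equation}
Adding the two cases and using $\sum_{\bm{a}} \pi_t(\bm{a} \mid \bm{x}) = 1$ shows that $\bm{Y}_{t+1}$ has distribution $\mu_{t+1}$.

If $t < T$, including the action $a_t$ turns $\pi_t$ into $\pi_{t+1}$ in both cases. After a stay, the mass on the reference arm is $\pi_{t+1} \lambda_t$. After a switch, the reference arm is reached only from the decoy, so that by \eqref{eq:after_reward} its mass is $\pi_{t+1} \, p \, (\mu_{t+1} - \lambda_t)$. In either case, it equals $\pi_{t+1} \lambda_{t+1}$, and the remaining mass is $\pi_{t+1} (\mu_{t+1} - \lambda_{t+1})$. This establishes \eqref{eq:claim_ref} and \eqref{eq:claim_decoy} for $t+1$. \qed

\section{Proof of Lemma~\ref{lm:field}}
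\label{apx:field}

Extend each $\bm{z} \in \Rbb^T$ by zeros to a sequence on $\Zbb$, and define
\begin{equation*}
	\Ecal_j(\bm{z}) \coloneqq 2^{-j} \sum_{s \in \Zbb} (z_{s+2^j} - z_s)^2, \qquad
	\Ecal(\bm{z}) \coloneqq \sum_{j=0}^{d-1} \Ecal_j(\bm{z}).
\end{equation*}
Then $\Ecal(\bm{z}) = \bm{z}^\top \Lambda \bm{z}$ for a symmetric positive definite matrix $\Lambda$. Let $\bm{Z}$ be a centered Gaussian vector with covariance matrix $(d \Lambda)^{-1}$. For $0 \leq j < d$ and $t \in \Zbb$, define
\begin{equation*}
	B_{j,t}(\bm{z}) \coloneqq 2^{-j} \sum_{s=t}^{t + 2^j - 1} (z_{s+2^j} - z_s),
\end{equation*}
and for $1 \leq t \leq T+1$, define
\begin{equation*}
	H_t(\bm{z}) \coloneqq \sum_{j=0}^{d-1} B_{j, \, t - 2^j}(\bm{z}).
\end{equation*}
Thus, $H_t$ adds up, over all dyadic scales, the average of $\bm{z}$ from $t$ onward minus its average before $t$. We write $U_t \coloneqq H_t(\bm{Z})$ and establish two properties of these variables.

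The first property is that
\begin{equation}
	\Var Z_t \leq 1 \qquad \text{and} \qquad \Var U_t \leq 1 .
	\label{eq:variances}
\end{equation}
For a linear functional $\ell$, the variance of $\ell(\bm{Z})$ is the maximum of $\ell(\bm{z})^2 / (d \, \Ecal(\bm{z}))$ over $\bm{z} \neq 0$. By the Cauchy--Schwarz inequality, $\lvert B_{j,t} \rvert \leq \sqrt{\Ecal_j}$ and $\sum_j \sqrt{\Ecal_j} \leq \sqrt{d \, \Ecal}$. This proves the bound for $U_t$. For $Z_t$, let $\bar{z}_j$ be the average of $z_t, \ldots, z_{t+2^j-1}$. Then $\bar{z}_0 = z_t$ and $\bar{z}_{j+1} - \bar{z}_j = B_{j,t}/2$. Since $2^{d-1} \geq T$, we also have $\bar{z}_{d-1} = -B_{d-1,t}$. Telescoping gives $\lvert z_t \rvert \leq \sum_j \lvert B_{j,t} \rvert \leq \sqrt{d \, \Ecal}$, as required.

The second property is a reflection symmetry. For $1 \leq t \leq T$,
\begin{equation*}
	H_t(\bm{z}) - H_{t+1}(\bm{z}) = \sum_{j=0}^{d-1} 2^{-j} \bigl( 2 z_t - z_{t-2^j} - z_{t+2^j} \bigr) = (\Lambda \bm{z})_t .
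\end{equation*}
Consequently,
\begin{equation}
	\Cov(U_t - U_{t+1}, Z_s) = \begin{cases} 1/d, & s = t, \\ 0, & s \neq t. \end{cases}
	\label{eq:covariance}
\end{equation}
Hence $U_t - U_{t+1}$ is a centered Gaussian variable that is independent of $(Z_s)_{s \neq t}$. On the other hand, the coefficient of $z_t$ is $\sum_j 2^{-j}$ in $H_t$ and $-\sum_j 2^{-j}$ in $H_{t+1}$. Thus, $U_t + U_{t+1}$ is a function of $(Z_s)_{s \neq t}$. It follows that $U_t$ and $U_{t+1}$ have the same conditional distribution given $(Z_s)_{s \neq t}$. In particular, they have the same variance.

Now let $\kappa \coloneqq (1-p)/(1+p)$, and define
\begin{equation*}
	\mu_t(\bm{x}) \coloneqq \Ebb\Biggl[ (1 + \kappa \sin U_t) \prod_{s=1}^T \frac{1 + (2 x_s - 1) \sin Z_s}{2} \Biggr], \qquad \bm{x} \in \{0,1\}^T .
\end{equation*}
These are probability mass functions, since $\Ebb[\sin U_t] = 0$. Summing over $x_t$ removes the factor that contains $Z_t$, so that (a) follows from the reflection symmetry. Condition (b) holds because $1 + \kappa \sin U_t$ lies in $[1 - \kappa, 1 + \kappa]$ and $(1-\kappa)/(1+\kappa) = p$.

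Finally, the definition of $\varepsilon_t$ gives
\begin{equation*}
	\varepsilon_t = \frac{\kappa}{2} \, \Ebb\bigl[ (\sin U_t - \sin U_{t+1}) \sin Z_t \bigr].
\end{equation*}
Centered jointly Gaussian variables $U$ and $Z$ satisfy
\begin{equation*}
	\Ebb[\sin U \sin Z] = \tfrac{1}{2} \, \Ebb\bigl[ \cos(U - Z) - \cos(U + Z) \bigr] = e^{-(\Var U + \Var Z)/2} \sinh \Cov(U, Z).
\end{equation*}
Let $\gamma \coloneqq \Cov(U_t, Z_t)$. Using $\Var U_t = \Var U_{t+1}$, \eqref{eq:variances}, \eqref{eq:covariance}, and the fact that $\sinh$ has slope at least one, we obtain
\begin{equation*}
	\varepsilon_t = \frac{\kappa}{2} \, e^{-(\Var U_t + \Var Z_t)/2} \Bigl( \sinh \gamma - \sinh\Bigl( \gamma - \frac{1}{d} \Bigr) \Bigr) \geq \frac{\kappa}{2 e d},
\end{equation*}
which is the stated bound. \qed

\end{document}
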